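# A Tight Depth Hierarchy for Hybrid Quantum-Classical Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a classical algorithm that adaptively runs any number of quantum circuits, each with $d$ rounds of quantum queries and with classical queries permitted between rounds. We show that the order-$\ell$ Fourier coefficients of its acceptance probability have $q$-norm at most $(4T)^{3\ell}$, where $T$ is the total number of queries and $q=(2d+1)/(d+1)$. The bound does not depend on the input length, and no smaller $q$ is possible.

We use this inequality to determine the quantum depth of $k$-fold forrelation. Depth $\lfloor k/2\rfloor$ suffices with $O(k)$ queries, whereas any smaller depth requires $\Omega(N^{1/(16k^2)}/\log N)$ queries on inputs of $kN$ bits.

It follows that, relative to a standard classical oracle, quantum depth $d+1$ is more powerful than quantum depth $d$ combined with polynomial-time classical computation, for every efficiently computable, polynomially bounded $d$. For algorithms that run many circuits adaptively, earlier separations either lost a factor of $2$ in the depth or used nonstandard oracles. Our oracle also makes the Fourier hierarchy strict at polynomially many levels, where logarithmically many were known.

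## 1. Introduction

A quantum device can maintain a superposition only briefly, while the classical computer that controls it can run for a long time. It is therefore important to know when quantum depth can be traded for classical work. Cleve and Watrous [13] showed that factoring needs only logarithmic quantum depth if classical computation is available, and Jozsa [17] conjectured that a similar trade is possible for every efficient quantum algorithm. Chia, Chung, and Lai [11] and Coudron and Menda [14] refuted the conjecture relative to oracles.

These results raise a sharper question. Is there a problem for which classical computation cannot make up for the loss of even one layer of quantum depth? We answer this question affirmatively at every depth, with ordinary oracle access to a Boolean function.

### 1.1. Hybrid algorithms and forrelation

Three hybrid models have been studied.

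- In $\mathsf{BPP}^{\mathsf{QNC}_d}$, a classical machine runs depth-$d$ quantum circuits one after another, measuring each completely before choosing the next.
- In $\mathsf{QNC}_d^{\mathsf{BPP}}$, there is one depth-$d$ circuit, which may pause after any layer for a partial measurement and a classical computation.
- The class $\mathsf{BPP}^{\mathsf{QNC}_d^{\mathsf{BPP}}}$ of Arora et al. [3] allows both.

Chia, Chung, and Lai [11] separated depth $d$ from depth $2d+1$ in the first two models. Hasegawa and Le Gall [16] reduced the gap to $d$ versus $d+1$ by using *in-place* oracles $|y\rangle\mapsto|\pi(y)\rangle$, which erase their argument at no cost. Chia and Hung [12] independently used the same device. Arora, Gheorghiu, and Singh [4] obtained $d$ versus $d+1$ in the second model when Hadamard measurements are allowed in every layer, and $d$ versus $d+5$ in the first model with a stochastic oracle. For the third model, Arora et al. [3] obtained $d$ versus $2d+O(1)$ for search problems relative to a random oracle. To our knowledge, consecutive depths have not been separated by a standard oracle in the first or third model.

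We prove lower bounds in a query model that contains all three. A *hybrid algorithm of depth $d$* runs an adaptively chosen sequence of quantum circuits, called *stages*, each ending in a complete measurement. A stage has at most $d$ rounds of quantum queries, and a round may contain many queries. Between rounds, the stage may apply arbitrary unitaries and make classical queries without losing its quantum state. Section 2.3 gives the formal definition.

The separating problem is *$k$-fold forrelation*, due to Aaronson and Ambainis [2]. Let $N$ be a power of $2$, let $H$ be the orthogonal $N\times N$ Hadamard matrix, and write $D_y$ for the diagonal matrix with diagonal $y$. For $x=(x_1,\dots,x_k)\in(\{-1,1\}^N)^k$, put

$$\Phi(x)=\frac1N\,\mathbf 1^{\mathsf T}D_{x_1}HD_{x_2}H\cdots HD_{x_k}\mathbf 1\;\in[-1,1].$$

The partial function $\mathrm{Forr}_{N,k}$ equals $1$ if $\Phi(x)\ge 3/5$ and equals $0$ if $|\Phi(x)|\le 1/100$. These are the original thresholds of [2], and it matters for us that they do not depend on $k$.

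### 1.2. Our results: the quantum depth of forrelation

Our first theorem identifies the exact depth at which forrelation becomes easy.

**Theorem 1.1.** *Let $k\ge2$, and let $N\ge2^{20}$ be a power of $2$. Then $\mathrm{Forr}_{N,k}$ is computed with error $1/3$ by a hybrid algorithm of depth $\lfloor k/2\rfloor$ with $O(k)$ queries. Every hybrid algorithm of smaller depth that computes it with error $1/3$ makes*

$$\Omega\!\left(\frac{N^{1/(16k^2)}}{\log N}\right)$$

*queries. The implied constants are absolute.*

Girish, Sinha, Tal, and Wu [15] proved that a version of $2r$-fold forrelation, with gap $2^{-\Theta(r)}$, separates $r$ rounds of parallel queries from $r-1$ rounds. Their lower bound applies to one quantum circuit preceded by classical queries. In Theorem 1.1, the number of circuits is limited only by the query budget, and classical queries may occur anywhere.

### 1.3. Our results: oracle separations

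A *depth function* is a polynomially bounded map $d\colon\mathbb N\to\mathbb N$ such that $d(n)$ is computable in time polynomial in $n$. Our oracles are languages $\mathcal O\subseteq\{0,1\}^*$, accessed by the standard gate $|y,b\rangle\mapsto|y,b\oplus\mathcal O(y)\rangle$.

**Theorem 1.2.** *There is an oracle relative to which, for every depth function $d$,*

$$\mathsf{BPP}^{\mathsf{QNC}_{d+1}}\cap\mathsf{QNC}_{d+1}^{\mathsf{BPP}}\;\not\subseteq\;\mathsf{BPP}^{\mathsf{QNC}_d^{\mathsf{BPP}}}.$$

Thus all three hierarchies are strict at every level. The algorithm on the left uses one layer of single-qubit gates between consecutive queries. The lower bound holds even if the gates between queries have unlimited depth.

Shi's Fourier hierarchy [22] measures a related resource. The class $\mathsf{FH}_h$ allows $h$ layers of Hadamard gates, separated by circuits that preserve the computational basis. Mantri [18] recently gave oracles separating $\mathsf{FH}_h$ from $\mathsf{FH}_{h+1}$ for constant $h$, and more generally for $h\le c\log n$. We remove this restriction.

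**Theorem 1.3.** *Relative to the same oracle, $\mathsf{FH}_h\subsetneq\mathsf{FH}_{h+1}$ for every depth function $h\ge1$. The separating language remains hard for polynomial-time classical machines that adaptively sample from circuits with $h(n)$ Hadamard layers.*

### 1.4. Our results: Fourier spectrum of hybrid algorithms

The lower bounds rest on the following inequality.

**Theorem 1.4.** *Let $p\colon\{-1,1\}^M\to[0,1]$ be the acceptance probability of a hybrid algorithm of depth $d\ge0$ with at most $T$ queries. Put $q=(2d+1)/(d+1)$. Then*

$$\Bigg(\sum_{|S|=\ell}|\hat p(S)|^q\Bigg)^{1/q}\le(4T)^{3\ell},\qquad \ell=1,2,\dots,M.$$

Hölder's inequality turns this into a bound on Fourier growth.

**Corollary 1.5.** *Under the same hypotheses,*

$$\sum_{|S|=\ell}|\hat p(S)|\le(4T)^{3\ell}\binom M\ell^{d/(2d+1)}.$$

Both $q$ and the exponent $d/(2d+1)$ are optimal (Remark 5.2). For one circuit with $d$ rounds of parallel queries, the bound of [15] grows with $M$ as $M^{\frac\ell2(1-\frac1{2d})}$. For one circuit with $d+1$ Hadamard layers, Mantri [18] obtained $M^{\frac\ell2(1-\frac1{2d+1})}$. Corollary 1.5 shows that this last exponent survives unlimited classical adaptivity.

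### 1.5. Limitations of previous analyses

The separation in [11] hides a Simon instance behind a chain of random maps. A quantum algorithm follows the chain and then retraces it to erase the intermediate values. The return trip accounts for the factor of $2$, and in-place oracles were used to eliminate it.

Forrelation leaves nothing to erase. However, the Fourier bounds of [15, 18] express the acceptance probability as a product of about $2d$ operators, and their saving over the trivial bound vanishes as the number of factors grows. A hybrid algorithm contributes new factors at every stage.

One also cannot multiply the Fourier weights of the individual stages. For example, $3$-fold forrelation is estimated by one quantum query, a measurement, and one classical query. Every input-independent test of the measurement outcome has order-$2$ weight $O(\sqrt N)$, and a classical query has weight $O(1)$. Yet their composition has order-$3$ weight $\Theta(N)$.

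A separate obstacle appears at large depth. Under the hard distributions of Tal [23] and of Bansal and Sinha [6], the guaranteed value of $\Phi$ is only $2^{-\Theta(k)}$. Detecting it takes $2^{\Theta(k)}$ repetitions, which is why the hierarchy in [18] stops at logarithmic depth.

### 1.6. Our approach

Like Raz and Tal [20] and Tal [23], we pair a Fourier bound for the algorithm with a moment bound for a hard distribution. We carry out the pairing in the $q$-norm and its dual.

*One stage.* Suppose first that every query has its own copy of the input. Fix a monomial in the variables of the later stages. Its coefficient is a function $f$ of the current stage's measurement outcome. We show that the current stage maps $f$ to an array of $q$-norm at most $\|f\|_{L^q(\lambda)}$, for a measure $\lambda$ of mass at most $1$ that does not depend on $f$. The exponent is the same on both sides. We can therefore sum $q$-th powers over all later monomials, and the induction over stages loses nothing.

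Splitting an adaptive computation by its later monomial, and charging each piece according to its density, is a technique used for decision trees by Tal [23] and by Sherstov, Storozhenko, and Wu [21]. Our estimate for a stage interpolates between two bounds. One of them combines Cauchy–Schwarz with Blei's inequality, as in the completely bounded Bohnenblust–Hille inequality of Arunachalam, Dutt, Escudero Gutiérrez, and Palazuelos [5]; see also [7].

*Repeated variables.* A real algorithm may query the same bit in many stages. We partition the terms of each Fourier coefficient according to where its variables first occur. Each part is then isolated by a random coloring and Markov's inequality for polynomials. This is the only step that depends on $T$.

*The hard distribution.* We choose $x_2,\dots,x_{k-1}$ uniformly and obtain $x_1,x_k$ by rounding a pair of correlated Gaussians. Only two vectors are rounded, so the expected forrelation does not decay with $k$. We bound the moments of this distribution in the $2$-norm and the $\infty$-norm. The resulting bound in the dual of the $q$-norm is small as soon as $k\ge2d+2$.

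Section 3 handles repeated variables, Section 4 proves Theorem 1.4, and Section 5 derives the separations. We have not optimized the power of $T$ in Theorem 1.4 or the exponent $1/(16k^2)$ in Theorem 1.1, and their correct values remain open.

## 2. Preliminaries

### 2.1. General notation

We write $[M]=\{1,\dots,M\}$, and logarithms are to base $2$. For a finite complex array $a$, the norm $\|a\|_s$ is the $s$-norm of its list of entries. For a measure $\lambda$ on a finite set, $\|f\|_{L^s(\lambda)}=(\sum_w\lambda(w)|f(w)|^s)^{1/s}$. For a sequence $\mathbf i$ of nonnegative integers, $\operatorname{odd}(\mathbf i)$ is the set of nonzero values that occur in $\mathbf i$ an odd number of times.

The Fourier expansion of $p\colon\{-1,1\}^M\to\mathbb C$ is $p=\sum_S\hat p(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}x_i$.

### 2.2. Analytic facts

**Fact 2.1** (Blei's inequality; see [8, Theorem 2.1]). *Every complex array $a(i_1,\dots,i_m)$ satisfies*

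$$\|a\|_{\frac{2m}{m+1}}\le\prod_{r=1}^m\Bigg(\sum_{i_r}\Big(\sum_{(i_s)_{s\ne r}}|a(i_1,\dots,i_m)|^2\Big)^{1/2}\Bigg)^{1/m}.$$

**Fact 2.2** (Riesz–Thorin; see [9, Theorem 1.1.1]). *Suppose a complex linear map has norm at most $1$ from $L^{r_0}$ to $L^{s_0}$ and from $L^{r_1}$ to $L^{s_1}$, with all exponents in $[1,\infty]$. Then for $0\le\theta\le1$ it has norm at most $1$ from $L^r$ to $L^s$, where $\frac1r=\frac\theta{r_0}+\frac{1-\theta}{r_1}$ and $\frac1s=\frac\theta{s_0}+\frac{1-\theta}{s_1}$.*

Markov's inequality [10] states that a real polynomial $Q$ of degree at most $\Delta$ obeys $\max_{[0,1]}|Q'|\le2\Delta^2\max_{[0,1]}|Q|$. Composing with a norming real-linear functional and applying the inequality $\ell$ times gives the following.

**Fact 2.3.** *Let $Q(\theta)$ be a polynomial of degree at most $\Delta$ with coefficients in a normed space. If $\|Q(\theta)\|\le1$ on $[0,1]$, then the coefficient of $\theta^\ell$ has norm at most $(2\Delta^2)^\ell/\ell!$.*

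We also need the Hermite expansion [19, Chapter 11] in tensor form. Let $g$ be a standard Gaussian vector in $\mathbb R^N$, and let $\mathrm{He}_j$ be the monic Hermite polynomials for the standard Gaussian measure. For a square-integrable real function $f$, define $f^{(m)}\in(\mathbb R^N)^{\otimes m}$ by

$$f^{(m)}(\mathbf i)=\frac1{\sqrt{m!}}\,\mathbb E\Big[f(g)\prod_{j=1}^N\mathrm{He}_{m_j}(g_j)\Big],\tag{2.1}$$

where $m_j$ counts the occurrences of $j$ in $\mathbf i\in[N]^m$.

**Fact 2.4.** *One has $\sum_m\|f^{(m)}\|_2^2=\mathbb E f(g)^2$. Moreover, let $W$ be orthogonal, let $0\le\rho\le1$, and put $\tilde g=\rho Wg+\sqrt{1-\rho^2}\,g'$ for an independent copy $g'$ of $g$. Then*

$$\mathbb E[f_1(\tilde g)f_2(g)]=\sum_{m\ge0}\rho^m\big\langle f_1^{(m)},W^{\otimes m}f_2^{(m)}\big\rangle.$$

*Proof.* The first statement is Parseval's identity. For the second, both sides are bounded bilinear forms, so it suffices to check the functions $f_j(g)=\exp(\langle a_j,g\rangle-\|a_j\|_2^2/2)$, whose span is dense. For these, $f_j^{(m)}=a_j^{\otimes m}/\sqrt{m!}$, and both sides equal $\exp(\rho\langle a_1,Wa_2\rangle)$. ∎

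### 2.3. Hybrid algorithms

A *query* acts on an address register with basis $|0\rangle,\dots,|M\rangle$ and on an answer qubit. Let $X$ be the bit flip. For $z\in\mathbb R^M$, with the standing convention $z_0=1$, define

$$O(z)=\sum_{i=0}^M|i\rangle\langle i|\otimes\left(\frac{I+X}2+z_i\,\frac{I-X}2\right).\tag{2.2}$$

On input $x\in\{-1,1\}^M$, a query applies $O(x)$. This flips the answer qubit exactly when the addressed bit is $-1$.

A unitary is *basis-preserving* if it permutes the computational basis up to phases. A *round* is a sequence of queries and input-independent basis-preserving unitaries. In particular, any number of parallel queries form one round.

A query in a circuit is *classical* if no later gate of the circuit touches its address register. This is equivalent to measuring the address before the query. Intermediate measurements and classical control need no separate treatment, since they can be simulated by copying into fresh registers.

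**Definition 2.5.** A *stage of depth $d$* is a circuit

$$V_dR_dV_{d-1}\cdots V_1R_1V_0$$

on finitely many registers, applied to $|0\rangle$ and followed by a complete measurement in the computational basis. Each $R_r$ is a round, possibly empty. Each $V_r$ is a sequence of classical queries and arbitrary input-independent unitaries.

A *hybrid algorithm of depth $d$* is a finite rooted tree. Every internal node holds a stage of depth $d$ and has one child for each measurement outcome. Every leaf holds an output in $\{0,1\}$. The *number of queries* is the maximum, over all root-to-leaf paths, of the total number of queries in the stages on the path.

Coin tosses are stages without queries. An algorithm can be repeated without increasing its depth, so its error can be reduced to any positive constant at a constant-factor cost in queries.

## 3. Multi-affine forms

This section is independent of quantum computation. It shows how bounds on the derivatives of a form in separate copies of the input yield Fourier bounds when the copies are identified.

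Let $F(z^1,\dots,z^\Delta)$ be a complex-valued function that is affine in each vector $z^a\in\mathbb R^M$. We call the indices $a\in[\Delta]$ *slots*. With $z^a_0=1$, there is a unique expansion

$$F(z)=\sum_{\mathbf i\in\{0,\dots,M\}^\Delta}A(\mathbf i)\prod_{a=1}^\Delta z^a_{i_a}.$$

For $J\subseteq[\Delta]$, let $\nabla_JF(z)$ be the array of mixed partial derivatives with one derivative in each slot of $J$. Its entry at $\mathbf u\in[M]^J$ is

$$\nabla_JF(z)_{\mathbf u}=\sum_{\mathbf i:\ \mathbf i|_J=\mathbf u}A(\mathbf i)\prod_{a\notin J}z^a_{i_a}.\tag{3.1}$$

For $q\geq 1$, we call $F$ *$q$-bounded* if $\|\nabla_JF(z)\|_q\le1$ for all $J$ and all $z^1,\dots,z^\Delta\in[-1,1]^M$.

### 3.1. Partition by first occurrences

Let $J=\{a_1<\dots<a_\ell\}$ be nonempty. A sequence $\mathbf i$ has *type $J$* if:

1. for each $r$, the value $i_{a_r}$ is nonzero and does not occur in any slot before $a_r$;
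2. every nonzero value occurs an even number of times in the slots outside $J$.

In this case $i_{a_1},\dots,i_{a_\ell}$ are distinct and make up $\operatorname{odd}(\mathbf i)$. Conversely, a sequence with $|\operatorname{odd}(\mathbf i)|=\ell$ has exactly one type, namely the set of slots where the elements of $\operatorname{odd}(\mathbf i)$ first occur. Define

$$B_J(\mathbf u)=\sum_{\mathbf i\text{ of type }J,\ \mathbf i|_J=\mathbf u}A(\mathbf i),\qquad\mathbf u\in[M]^\ell.$$

**Lemma 3.1.** *If $F$ is $q$-bounded and $|J|=\ell\ge1$, then $\|B_J\|_q\le(2e\Delta^2)^\ell$.*

*Proof.* Fix $\theta\in[0,1]$. Give each $i\in[M]$ an independent color $\kappa(i)$, which equals each of $1,\dots,\ell$ with probability $\theta/\ell$ and equals $0$ otherwise. Independently, choose $y\in\{-1,1\}^M$ uniformly. For $i\in[M]$, set

$$z^a_i=\begin{cases}0&\text{if }\kappa(i)=r\ge1\text{ and }a<a_r,\\ y_i&\text{otherwise.}\end{cases}$$

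Define an array $Q(\theta)$ by

$$Q(\theta)_{\mathbf u}=\mathbb E\big[\mathbf 1[\kappa(u_r)=r\text{ for all }r]\cdot\nabla_JF(z)_{\mathbf u}\big].$$

Zeroing entries and averaging cannot increase the $q$-norm, so $\|Q(\theta)\|_q\le1$.

If $\mathbf u$ has a repeated entry, then $Q(\theta)_{\mathbf u}=0=B_J(\mathbf u)$. Otherwise, substitute (3.1) and consider the term of a fixed $\mathbf i$. Its expectation is $A(\mathbf i)$ times the following factors.

- Averaging over $y$ gives $1$ if condition 2 holds, and $0$ if it fails.
- Averaging over the colors of $u_1,\dots,u_\ell$ gives $(\theta/\ell)^\ell$ if condition 1 holds, and $0$ if it fails.
- Every other nonzero value in $\mathbf i$ gives $1-c\theta/\ell$, where $c$ counts the slots of $J$ after the first occurrence of that value. There are at most $\Delta-\ell$ such values.

Hence $Q$ is a polynomial in $\theta$ of degree at most $\Delta$, and its coefficient of $\theta^\ell$ is $\ell^{-\ell}B_J$. By Fact 2.3,

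$$\|B_J\|_q\le\frac{\ell^\ell}{\ell!}(2\Delta^2)^\ell\le(2e\Delta^2)^\ell.\qquad∎$$

### 3.2. Identifying the copies

**Theorem 3.2.** *Let $F$ be $q$-bounded with $\Delta$ slots, and put $p(x)=F(x,\dots,x)$ for $x\in\{-1,1\}^M$. Then for every $\ell\ge1$,*

$$\Bigg(\sum_{|S|=\ell}|\hat p(S)|^q\Bigg)^{1/q}\le(2e\Delta^3)^\ell.$$

*Proof.* For $|S|=\ell$, the partition into types gives

$$\hat p(S)=\sum_{\operatorname{odd}(\mathbf i)=S}A(\mathbf i)=\sum_{|J|=\ell}\ \sum_{\mathbf u\text{ an ordering of }S}B_J(\mathbf u).$$

By the triangle inequality, the norm in question is at most $\ell!\binom\Delta\ell\max_J\|B_J\|_q$. Now use $\ell!\binom\Delta\ell\le\Delta^\ell$ and Lemma 3.1. ∎

## 4. Fourier spectrum of hybrid algorithms

Throughout this section, $d\ge0$ is fixed and $q=(2d+1)/(d+1)$. We first prove the inequality for one stage. We then attach a multi-affine form to a hybrid algorithm and show by induction that it is $q$-bounded.

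### 4.1. A single stage

A *depth-$d$ family* is a collection of vectors

$$\psi(\mathbf i)=U_dP^d_{i_d}U_{d-1}\cdots U_1P^1_{i_1}U_0|0\rangle,\qquad\mathbf i=(i_1,\dots,i_d),$$

where the $U_r$ are unitary and, for each $r$, the $P^r_i$ are finitely many pairwise orthogonal projectors. By the Pythagorean theorem,

$$\sum_i\|P^r_i\xi\|_2^2\le\|\xi\|_2^2\quad\text{for every vector }\xi.\tag{4.1}$$

Repeated use of (4.1) gives $\sum_{\mathbf i}\|\psi(\mathbf i)\|_2^2\le1$. We write $\psi(\mathbf i)_w$ for the coordinate at the basis state $w$.

**Lemma 4.1.** *Let $\psi$ and $\phi$ be depth-$d$ families in the same space. For a complex function $f$ on the basis states, define*

$$Kf(\mathbf i,\mathbf j)=\sum_wf(w)\,\psi(\mathbf i)_w\,\overline{\phi(\mathbf j)_w}.$$

*There is a measure $\lambda$ of total mass at most $1$ such that $\|Kf\|_q\le\|f\|_{L^q(\lambda)}$ for every $f$.*

*Proof.* Put

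$$\mu(w)=\sum_{\mathbf i}|\psi(\mathbf i)_w|^2,\qquad\nu(w)=\sum_{\mathbf j}|\phi(\mathbf j)_w|^2,\qquad\lambda=\frac{\mu+\nu}2.$$

Each has total mass at most $1$. States with $\lambda(w)=0$ do not contribute to $Kf$ and may be ignored. The triangle inequality gives our first estimate:

$$\|Kf\|_2\le\sum_w|f(w)|\sqrt{\mu(w)\nu(w)}\le\|f\|_{L^1(\lambda)}.\tag{4.2}$$

If $d=0$, then $Kf$ is a scalar and $q=1$, so (4.2) proves the lemma. Assume from now on that $d\ge1$.

Fix $r\in[d]$, and let $D_f$ be the diagonal matrix of $f$. Define

$$\begin{aligned}\alpha(\mathbf i_{<r})&=U_{r-1}P^{r-1}_{i_{r-1}}\cdots P^1_{i_1}U_0|0\rangle,\\ \beta(\mathbf i_{>r},\mathbf j)&=U_r^*P^{r+1}_{i_{r+1}}\cdots P^d_{i_d}U_d^*D_f^*\phi(\mathbf j).\end{aligned}$$

Then $Kf(\mathbf i,\mathbf j)=\beta^*P^r_{i_r}\alpha$, which has absolute value at most $\|P^r_{i_r}\alpha\|_2\|P^r_{i_r}\beta\|_2$. Therefore

$$\begin{aligned}
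\sum_{i_r}\Big(\sum_{\mathbf i_{<r},\mathbf i_{>r},\mathbf j}|Kf(\mathbf i,\mathbf j)|^2\Big)^{1/2}
&\le\sum_{i_r}\Big(\sum_{\mathbf i_{<r}}\|P^r_{i_r}\alpha\|_2^2\Big)^{1/2}\Big(\sum_{\mathbf i_{>r},\mathbf j}\|P^r_{i_r}\beta\|_2^2\Big)^{1/2}\\
&\le\Big(\sum_{\mathbf i_{<r}}\|\alpha\|_2^2\Big)^{1/2}\Big(\sum_{\mathbf i_{>r},\mathbf j}\|\beta\|_2^2\Big)^{1/2}\\
&\le\Big(\sum_{\mathbf j}\|D_f^*\phi(\mathbf j)\|_2^2\Big)^{1/2}\\
&=\|f\|_{L^2(\nu)}.
\end{aligned}$$

Here the second step uses Cauchy–Schwarz and (4.1), and the third applies (4.1) repeatedly. By symmetry, the corresponding sum with $j_r$ on the outside is at most $\|f\|_{L^2(\mu)}$. Fact 2.1, applied to the $2d$ indices, gives our second estimate:

$$\|Kf\|_{\frac{4d}{2d+1}}\le\sqrt{\|f\|_{L^2(\mu)}\|f\|_{L^2(\nu)}}\le\|f\|_{L^2(\lambda)}.\tag{4.3}$$

Apply Fact 2.2 with weight $1/(2d+1)$ on (4.2) and weight $2d/(2d+1)$ on (4.3). The reciprocals of the resulting domain and range exponents are

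$$\frac1{2d+1}+\frac{2d}{2d+1}\cdot\frac12\qquad\text{and}\qquad\frac1{2d+1}\cdot\frac12+\frac{2d}{2d+1}\cdot\frac{2d+1}{4d}.$$

Both equal $(d+1)/(2d+1)=1/q$. ∎

### 4.2. Decoupling the queries

Fix a hybrid algorithm of depth $d$ with at most $T$ queries. Number the queries consecutively along each root-to-leaf path. Query number $a$ is assigned two slots: slot $a$ for the amplitude and slot $T+a$ for its conjugate.

For an internal node $v$, let $\psi_v(z)$ be the final vector of its stage when each query $a$ in that stage is replaced by $O(z^a)$. Define $\phi_v(z)$ in the same way with $O(z^{T+a})$. If $v$ is a leaf, let $F_v$ be its output. Otherwise, set

$$F_v(z)=\sum_w\psi_v(z)_w\,\overline{\phi_v(z)_w}\,F_{vw}(z),\tag{4.4}$$

where $vw$ is the child of $v$ for outcome $w$.

The three factors in (4.4) depend on disjoint sets of slots, so $F_v$ is multi-affine in $z^1,\dots,z^{2T}$. The acceptance probability of the algorithm is

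$$p(x)=F_{\mathrm{root}}(x,\dots,x).\tag{4.5}$$

**Lemma 4.2.** *Every $F_v$ is $q$-bounded.*

*Proof.* We use induction from the leaves, where the claim is immediate. Fix an internal node $v$ and a set $J$ of slots. The norm $\|\nabla_JF_v(z)\|_q$ is convex in each $z^a$, so we may assume that all $z^a$ are sign vectors. Each $O(z^a)$ is then a basis-preserving unitary.

If $J$ contains a slot of a proper ancestor of $v$, the derivative vanishes. Otherwise, call the slots of $J$ that belong to the stage at $v$ *marked*, and let $J'$ be the rest of $J$. Put $G_w=\nabla_{J'}F_{vw}(z)$. By the inductive hypothesis,

$$\|G_w\|_q\le1\quad\text{for every }w.\tag{4.6}$$

Let $E_i$ project the address register of a query onto $|i\rangle$. From (2.2),

$$\frac{\partial O}{\partial z_i}=\mathop{\mathbb E}_{\sigma\in\{-1,1\}}\big[\sigma\,O(\sigma\mathbf 1)\big]\,E_i,\qquad i\in[M].$$

Use an independent uniform sign $\sigma$ for each marked slot. By convexity, it is enough to bound the array obtained for each fixed choice of these signs. In that array, a marked query has become a projector $E_i$ followed by a basis-preserving unitary that does not depend on $i$. We now move these projectors.

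*Classical queries.* The projector of a marked classical query commutes with that query and with all later gates. It can thus be moved to the end of the stage, where it tests an address recorded in the outcome $w$. Let $\mathbf c$ collect the indices of all marked classical slots, in both $\psi_v$ and $\phi_v$. Together these projectors contribute a factor $\mathbf 1[\mathbf c=\mathbf c(w)]$, where $\mathbf c(w)$ lists the corresponding addresses in $w$.

*Rounds.* Conjugation by a basis-preserving unitary maps diagonal projectors to diagonal projectors. We may therefore move all projectors in the $r$-th round to the beginning of that round, where their product is a diagonal projector $P^r_{i_r}$. Here $i_r$ is the tuple of indices of the marked slots in the round. Distinct tuples differ in some slot and hence give orthogonal projectors. A round without marked slots has one index, whose projector is the identity.

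It follows that the array has the form

$$\sum_w\psi(\mathbf i)_w\,\overline{\phi(\mathbf j)_w}\;\mathbf 1[\mathbf c=\mathbf c(w)]\;G_w(\mathbf u),$$

indexed by $(\mathbf i,\mathbf j,\mathbf c,\mathbf u)$, where $\psi$ and $\phi$ are depth-$d$ families that do not depend on $\mathbf c$ or $\mathbf u$. Take $\lambda$ from Lemma 4.1, and apply that lemma for each pair $(\mathbf c,\mathbf u)$. The $q$-th power of the norm of the array is at most

$$\sum_{\mathbf c,\mathbf u}\sum_w\lambda(w)\,\mathbf 1[\mathbf c=\mathbf c(w)]\,|G_w(\mathbf u)|^q\le\sum_w\lambda(w)\,\|G_w\|_q^q\le1,$$

where the last step uses (4.6). ∎

### 4.3. Main result on hybrid algorithms

*Proof of Theorem 1.4.* By (4.5) and Lemma 4.2, Theorem 3.2 applies with $\Delta=2T$. It gives the bound $(16eT^3)^\ell\le(4T)^{3\ell}$. ∎

We record one cruder estimate for later use. By (4.5), $p$ has degree at most $2T$, so it has at most $(M+1)^{2T}$ nonzero Fourier coefficients. Cauchy–Schwarz and Parseval's identity give

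$$\sum_S|\hat p(S)|\le(M+1)^T.\tag{4.7}$$

## 5. The depth hierarchy

We now apply Theorem 1.4 to forrelation, with $M=kN$. A set $S$ of input positions is written as $(S_1,\dots,S_k)$, where $S_j\subseteq[N]$.

### 5.1. The algorithm

The upper bound is the interference test of Aaronson and Ambainis [2]. For odd $k$, the middle query can be made after the last Hadamard layer, as observed by Mantri [18]. We include the proof because Section 5.5 uses the shape of the circuit.

**Proposition 5.1.** *Let $k\ge2$ and $e=\lfloor k/2\rfloor$. There is a hybrid algorithm of depth $e$ with $\lceil k/2\rceil$ queries and acceptance probability $(1+\Phi(x))/2$.*

*Proof.* Prepare a control qubit $b$ and an index $i\in[N]$ in uniform superposition, and an answer qubit in the state $|-\rangle$. For $r=1,\dots,e$, query $x_r(i)$ if $b=0$ and $x_{k+1-r}(i)$ if $b=1$, and then apply $H$ to the index. The resulting state is $(|0\rangle\alpha+|1\rangle\beta)/\sqrt2$, where

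$$\alpha=N^{-1/2}HD_{x_e}\cdots HD_{x_1}\mathbf 1,\qquad\beta=N^{-1/2}HD_{x_{k+1-e}}\cdots HD_{x_k}\mathbf 1.$$

Suppose that $k=2e+1$. Apply a Hadamard gate to $b$ and measure. The outcome $(b,i)$ has probability $(\alpha_i+(-1)^b\beta_i)^2/4$. Query $x_{e+1}(i)$ classically, and accept if $(-1)^bx_{e+1}(i)=1$. This sign has expectation $\alpha^{\mathsf T}D_{x_{e+1}}\beta=\Phi(x)$.

If $k=2e$, then $\Phi(x)=\alpha^{\mathsf T}H\beta$. Apply $H$ to the index controlled on $b=1$, apply a Hadamard gate to $b$, and accept on outcome $b=0$. ∎

The acceptance probability is at least $0.8$ on positive instances and at most $0.505$ on negative ones. A constant number of parallel repetitions therefore proves the upper bound in Theorem 1.1.

**Remark 5.2.** Let $d\ge1$ and $k=2d+1$. This depth-$d$ algorithm has $N^{2d+1}$ Fourier coefficients of order $k$, each of magnitude $\frac12N^{-(d+1)}$. For $s<q$, their $s$-norm is unbounded as $N\to\infty$. Their absolute values sum to $N^d/2$. Thus neither the exponent $q$ in Theorem 1.4 nor the exponent $d/(2d+1)$ in Corollary 1.5 can be lowered. For $d=0$, the same conclusions follow by querying one random bit.

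### 5.2. The hard distribution

Put $W=HD_{x_2}H\cdots D_{x_{k-1}}H$, with $W=H$ when $k=2$. This matrix is orthogonal, and $\Phi(x)=x_1^{\mathsf T}Wx_k/N$.

Fix $\rho=0.99$, and define a distribution $\mathcal D$ as follows. Choose $x_2,\dots,x_{k-1}$ uniformly. Choose independent standard Gaussians $g,g'\in\mathbb R^N$, and set

$$x_1=\operatorname{sgn}\big(\rho Wg+\sqrt{1-\rho^2}\,g'\big),\qquad x_k=\operatorname{sgn}g.$$

This is a variant of the Gaussian distributions in [1, 2]. Let $\mathcal U$ denote the uniform distribution on inputs.

**Lemma 5.3.** *For $N\ge2^{20}$,*

$$\Pr_{\mathcal D}[\Phi\ge3/5]\ge0.075,\qquad\Pr_{\mathcal U}[|\Phi|>1/100]\le0.01.$$

*Proof.* The signs of two standard Gaussians with correlation $t$ have correlation $\frac2\pi\arcsin t$ (Sheppard's formula; see [19]). Hence for every fixed $W$,

$$\mathbb E_{\mathcal D}[\Phi\mid W]=\frac2{\pi N}\sum_{i,j}W_{ij}\arcsin(\rho W_{ij})\ge\frac{2\rho}{\pi N}\sum_{i,j}W_{ij}^2=\frac{2\rho}\pi>0.63.$$

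Since $\Phi\le1$, we get $\Pr_{\mathcal D}[\Phi\ge0.6]\ge0.03/0.4$. Under $\mathcal U$ we have $\mathbb E\,\Phi^2=1/N$, so the second probability is at most $10^4/N$. ∎

We next compute the moments of $\mathcal D$. For $R\subseteq[N]$, let $s_R(g)=\prod_{i\in R}\operatorname{sgn}g_i$. By (2.1), the tensor $s_R^{(m)}$ is supported on sequences $\mathbf i\in R^m$ with $\operatorname{odd}(\mathbf i)=R$. For fixed $m\ge1$, these tensors therefore have disjoint supports and vanish unless $1\le|R|\le m$. Fact 2.4 and Cauchy–Schwarz give

$$\|s_R^{(m)}\|_2\le1,\qquad\|s_R^{(m)}\|_1\le m^{m/2}.\tag{5.1}$$

For uniform $y\in\{-1,1\}^N$, the matrix $\Pi_R=\mathbb E[\chi_R(y)D_y^{\otimes m}]$ is the diagonal projector onto the sequences with $\operatorname{odd}(\mathbf i)=R$. It vanishes unless $m-|R|$ is even and nonnegative. Such a sequence has at most $(m-|R|)/2$ distinct entries outside $R$. Listing these entries and then choosing among at most $m$ values for each position gives

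$$\operatorname{rank}\Pi_R\le m^mN^{(m-|R|)/2}.\tag{5.2}$$

Write $\mathcal H=H^{\otimes m}$. Applying Fact 2.4 and then averaging over $x_2,\dots,x_{k-1}$, we obtain

$$\mathbb E_{\mathcal D}\,\chi_S=\sum_{m\ge0}\rho^m\tau_m(S),\qquad\tau_m(S)=\big\langle s_{S_1}^{(m)},\ \mathcal H\Pi_{S_2}\mathcal H\cdots\Pi_{S_{k-1}}\mathcal H\,s_{S_k}^{(m)}\big\rangle.\tag{5.3}$$

Note that $|\tau_m(S)|\le1$ for all $m$ and $S$, and that $\tau_0(S)=\mathbf 1[S=\varnothing]$.

### 5.3. Moments in the dual norm

In Sections 5.3 and 5.4, we set $d=\lfloor k/2\rfloor-1$, so that $k\in\{2d+2,2d+3\}$. Let $q'$ be the exponent dual to $q$, that is, $1/q'=d/(2d+1)$. The *profile* of $S$ is $(|S_1|,\dots,|S_k|)$.

**Lemma 5.4.** *Fix $m\ge1$ and a profile $(\ell_1,\dots,\ell_k)$. Put $\Lambda=m+\ell_2+\dots+\ell_{k-1}$, and let $\tau$ be the restriction of $\tau_m$ to sets of this profile. Then*

$$\|\tau\|_{q'}\le m^{2m}N^{-\Lambda/(2k^2)}.$$

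*Proof.* We may assume that every $\ell_j$ is at most $m$ and has the parity of $m$, since otherwise $\tau=0$.

Every entry of $\mathcal H$ has magnitude $N^{-m/2}$. Expanding the product in (5.3) and using (5.1) and (5.2), we get

$$\|\tau\|_\infty\le m^m\,N^{-m(k-1)/2}\prod_{j=2}^{k-1}m^mN^{(m-\ell_j)/2}=m^{m(k-1)}N^{-\Lambda/2}.\tag{5.4}$$

We turn to the $2$-norm. For $1<j<k$, put $\Gamma_j=\sum_{|R|=\ell_j}\Pi_R$ and $n_j=\ell_j$. For $j\in\{1,k\}$, put $\Gamma_j=I$ and $n_j=m$. In all cases, $\Gamma_j$ is a diagonal projector of rank at most $m^mN^{(m+n_j)/2}$.

Fix $j\in[k-1]$, and cut the product in (5.3) at its $j$-th factor $\mathcal H$. This gives $\tau(S)=\alpha^{\mathsf T}\mathcal H\beta$, where

$$\alpha=\Pi_{S_j}\mathcal H\cdots\Pi_{S_2}\mathcal H\,s_{S_1}^{(m)},\qquad\beta=\Pi_{S_{j+1}}\mathcal H\cdots\Pi_{S_{k-1}}\mathcal H\,s_{S_k}^{(m)}.$$

Here $\alpha=s_{S_1}^{(m)}$ if $j=1$, and $\beta=s_{S_k}^{(m)}$ if $j=k-1$.

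The tensors $s_{S_1}^{(m)}$ are orthogonal and have norm at most $1$, so the sum of their outer products is at most $I$ in the semidefinite order. Moreover, for $1<r<k$, any matrix with $0\preceq Y\preceq I$ satisfies

$$0\preceq\sum_{|R|=\ell_r}\Pi_R\mathcal HY\mathcal H\Pi_R\preceq\Gamma_r\preceq I.$$

By induction, $\sum_{S_1,\dots,S_j}\alpha\alpha^{\mathsf T}\preceq\Gamma_j$. In the same way, $\sum_{S_{j+1},\dots,S_k}\beta\beta^{\mathsf T}\preceq\Gamma_{j+1}$. Consequently,

$$\|\tau\|_2^2\le\operatorname{tr}(\Gamma_j\mathcal H\Gamma_{j+1}\mathcal H)=N^{-m}\operatorname{rank}\Gamma_j\,\operatorname{rank}\Gamma_{j+1}\le m^{2m}N^{(n_j+n_{j+1})/2}.$$

The $k-1$ numbers $(n_j+n_{j+1})/2$ sum to $\Lambda$. Choosing the smallest of them yields

$$\|\tau\|_2^2\le m^{2m}N^{\Lambda/(k-1)}.\tag{5.5}$$

Finally,

$$\begin{aligned}
\|\tau\|_{q'}&\le\big(\|\tau\|_2^2\big)^{\frac d{2d+1}}\,\|\tau\|_\infty^{\frac1{2d+1}}\\
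&\le m^{\frac{m(2d+k-1)}{2d+1}}\;N^{\frac\Lambda{2d+1}\left(\frac d{k-1}-\frac12\right)}\\
&\le m^{2m}\,N^{-\frac\Lambda{2(2d+1)^2}}.
\end{aligned}$$

The first step is Hölder's inequality, the second substitutes (5.4) and (5.5), and the third uses $2d+1\le k-1\le2d+2$. Since $2d+1\le k$, the lemma follows. ∎

### 5.4. The lower bound

**Lemma 5.5.** *Let $p$ be the acceptance probability of a hybrid algorithm of depth less than $\lfloor k/2\rfloor$ with at most $T$ queries, where $T\ge1$ is an integer. Then for an absolute constant $C$,*

$$\big|\mathbb E_{\mathcal D}\,p-\mathbb E_{\mathcal U}\,p\big|\le C\,kT^8(\log N)^2\,N^{-1/(2k^2)}.$$

*Proof.* Adding empty rounds if necessary, we may take the depth to be $d$. Put

$$m_0=300\,T\log N,\qquad\eta=4k\,(4T)^6m_0^2\,N^{-1/(2k^2)}.$$

We will bound the difference by $3\eta$. This is trivial if $\eta>1/2$, so assume $\eta\le1/2$, which forces $k<N$. By (5.3),

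$$\mathbb E_{\mathcal D}\,p-\mathbb E_{\mathcal U}\,p=\sum_{m\ge1}\rho^m\sum_S\hat p(S)\,\tau_m(S).\tag{5.6}$$

Consider first the terms with $m>m_0$. We have $\rho^{100}<1/2$ and $|\tau_m|\le1$. Also, (4.7) gives $\sum_S|\hat p(S)|\le(kN+1)^T\le N^{2T}$. These terms therefore contribute at most

$$N^{2T}\cdot\frac{\rho^{m_0}}{1-\rho}\le100\,N^{-T}\le\eta.$$

Now fix $m\le m_0$ and a profile, and define $\Lambda$ as in Lemma 5.4. The contribution vanishes unless $1\le\ell_1,\ell_k\le m$. In that case, the sets of this profile have a common size between $1$ and $2\Lambda$. By Hölder's inequality, Theorem 1.4, and Lemma 5.4, they contribute at most

$$(4T)^{6\Lambda}\,m^{2m}\,N^{-\Lambda/(2k^2)}\le\left(\frac\eta{4k}\right)^\Lambda,$$

where we used $m\le m_0$ and $m\le\Lambda$.

For a given $\Lambda$, there are at most $k^\Lambda$ choices of $(m,\ell_2,\dots,\ell_{k-1})$ and at most $\Lambda^2\le4^\Lambda$ choices of $(\ell_1,\ell_k)$. The terms of (5.6) with $m\le m_0$ thus contribute at most $\sum_{\Lambda\ge1}\eta^\Lambda\le2\eta$. ∎

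*Proof of Theorem 1.1.* The upper bound was proved in Section 5.1. For the lower bound, take an algorithm of depth less than $\lfloor k/2\rfloor$ and reduce its error to $0.01$ by a constant number of repetitions. Let $T$ be the resulting number of queries and $p$ the acceptance probability. By Lemma 5.3,

$$\mathbb E_{\mathcal D}\,p-\mathbb E_{\mathcal U}\,p\ge0.075\cdot0.99-0.02>0.05.$$

In particular $T\ge1$, and Lemma 5.5 gives

$$T=\Omega\!\left(\frac{N^{1/(16k^2)}}{(k\log^2N)^{1/8}}\right).$$

If $k\le\log N$, the denominator is at most $\log N$, as required. If $k>\log N$, then $N^{1/(16k^2)}\le2$, and the claimed bound follows from $T\ge1$. ∎

### 5.5. The oracle

We follow the conventions of [11, 16]. A relativized circuit of depth $d$ has $d$ layers of parallel oracle gates. Each is preceded by a layer of one- and two-qubit gates, and one more such layer precedes the final measurement. For $\mathsf{QNC}_d^{\mathsf{BPP}}$, the convention in [16] replaces this last layer by measurements in the computational or Hadamard basis. Our upper bound meets either requirement. All machines are uniform, and depth is measured as a function of the length of the machine's input.

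*Proof of Theorem 1.2.* For all integers $n\ge20$ and $e\ge1$, reserve a separate block of the oracle for an input $x^{n,e}$ to $\mathrm{Forr}_{N,k}$, where

$$k=2e+1,\qquad N=2^{nk^2}.$$

An address in this block consists of a self-delimiting encoding of $(n,e,r)$, followed by a bit $b$ and an index $i$ in binary. For $r\le e$, it holds $x_r(i)$ if $b=0$ and $x_{k+1-r}(i)$ if $b=1$. For $r=e+1$ and $b=0$, it holds $x_{e+1}(i)$. Oracle bits outside the blocks are $0$.

Every block will satisfy the promise of $\mathrm{Forr}_{N,k}$. For a depth function $d$, define

$$L_d=\{1^n:\ n\ge20,\ \Phi(x^{n,\,d(n)+1})\ge3/5\}.$$

*Upper bound.* Run a constant number of copies of the circuit of Proposition 5.1 in parallel, with $e=d(n)+1$. The control qubit and the index are themselves the variable part of the address. The prefix encoding $(n,e,r)$ is set by $X$ gates on separate qubits. Hence the circuit has $e$ oracle layers, each preceded by one layer of single-qubit gates, and its last layer consists of Hadamard gates. The remaining queries and the final decision are classical. Thus $L_d$ lies in both $\mathsf{BPP}^{\mathsf{QNC}_{d+1}}$ and $\mathsf{QNC}_{d+1}^{\mathsf{BPP}}$.

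*Lower bound.* Enumerate the pairs $(d,\mathcal M)$ in which $d$ is a depth function and $\mathcal M$ is a polynomial-time oracle machine that runs stages of depth $d(n)$ on inputs of length $n$. By adding counters, we may assume that the time and depth bounds hold for every oracle. There are countably many pairs, and they include all machines for $\mathsf{BPP}^{\mathsf{QNC}_d^{\mathsf{BPP}}}$.

We treat the pairs in turn, fixing finitely many blocks for each. Given $(d,\mathcal M)$, choose $n$ so large that the block $(n,d(n)+1)$ is still unfixed and $\mathcal M(1^n)$ makes fewer queries than the lower bound of Theorem 1.1 for that block. This is possible because the bound is $\Omega(2^{n/16}/(nk^2))$ and $k=2d(n)+3$ is polynomially bounded. Only finitely many other blocks have addresses short enough for $\mathcal M(1^n)$ to query. Fill those that are unfixed with arbitrary inputs satisfying the promise.

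As a function of the remaining block $x$, the computation $\mathcal M(1^n)$ is a hybrid algorithm of depth $d(n)$. Indeed, an oracle gate can be simulated by computing the position of its address within $x$ into a scratch register, querying $x$, and erasing the scratch register. An address outside the block is mapped to position $0$, and its known answer is supplied directly. These operations are basis-preserving, so they add no rounds. For a classical query, the scratch register is left untouched instead of being erased.

Since $d(n)<\lfloor k/2\rfloor$, Theorem 1.1 provides an input $x$ satisfying the promise on which $\mathcal M(1^n)$ errs with probability greater than $1/3$. Write $x$ into the block. Then $\mathcal M$ does not decide $L_d$, regardless of later choices. Blocks that are never fixed in this process receive arbitrary inputs satisfying the promise. ∎

*Proof of Theorem 1.3.* Put $d=h-1$. The circuit above for $L_d$ has $d+2=h+1$ Hadamard layers, because the state $|-\rangle$ is prepared by an $X$ gate followed by the first of them. Its classical queries and final decision can be performed reversibly after the last Hadamard layer. Hence $L_d\in\mathsf{FH}_{h+1}$.

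Conversely, consider a circuit with $h$ Hadamard layers. The part before the first layer acts on a basis state, so it can be carried out classically. The part after the last layer preserves the computational basis, so it can be carried out classically after measuring. Each of the $h-1$ parts between consecutive layers is a round. Any polynomial-time machine that samples from such circuits can therefore be simulated by one of the machines enumerated for $d$, and none of these decides $L_d$. ∎
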